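\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title[Restriction maps in reduced cohomology]{On restriction maps in the reduced cohomology of bounded group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\redcohom}{\bar H_c}
\newcommand{\cconv}{\overline{\rm conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Bader, Rosendal and Sauer proved that, in reduced cohomology with weakly almost periodic coefficients, restriction to a subgroup is zero when its centralizer fixes no non-zero vector. We extend this to subgroups that commute only modulo a term of the upper central series, and to more general coefficients. It follows that, as they expected, nilpotent topological groups have no reduced cohomology in any degree for weakly almost periodic representations without invariant vectors. We also answer their question about Shalom's product formula. The formula holds for isometric representations on $L^p$, $1<p<\infty$, and for uniformly bounded representations on Hilbert spaces, but for every $p\neq2$ it fails on a closed subspace of $L^p$.
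\end{abstract}

\maketitle

\section{Introduction}
Throughout, Banach spaces are real or complex and topological groups are Hausdorff. A \emph{Banach $G$-module} is a Banach space $V$ with a representation $\rho\colon G\to GL(V)$; we write $gv$ for $\rho(g)v$. The module is \emph{continuous} if its orbit maps are norm continuous, \emph{bounded} if $\sup_g\norm{\rho(g)}<\infty$, and \emph{weakly almost periodic (wap)} if its orbits are relatively weakly compact. Wap modules are bounded, and the converse holds when $V$ is reflexive.

For $H\leqslant G$, let $V^H$ be the space of $H$-invariant vectors and $V_H$ the quotient of $V$ by the closed linear span of $\{hv-v\mid h\in H,\ v\in V\}$. Thus $V_H=\{0\}$ means that $H$ fixes no non-zero functional. For wap modules, $V_H\cong V^H$. We denote reduced continuous cohomology by $\redcohom^n(G,V)$ and the upper central series by $\{1\}=Z_0(G)\leqslant Z_1(G)\leqslant\cdots$.

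U.~Bader, C.~Rosendal and R.~Sauer \cite[Theorem 2]{brs} showed that the restriction $\redcohom^n(G,V)\to\redcohom^n(N,V)$ is zero if $V$ is wap and $V^C=\{0\}$ for some subgroup $C$ centralizing $N$. In our main result, $C$ and $N$ need not commute.

\begin{thm}\label{thm: main}
Let $G$ be a topological group, $V$ a continuous bounded Banach $G$-module, $N$ and $C$ subgroups of $G$, and $k\geqslant0$. Assume one of the following.
\begin{enumerate}
\item[(a)] $[C,N]\leqslant Z_k(G)$, and $0\in\cconv(Cv)$ for all $v\in V$.
\item[(b)] Each element of $C$ has finitely many $N$-conjugates modulo $Z_k(G)$, the module $V$ is wap, and $V^C=\{0\}$.
\end{enumerate}
Then, for all $n\geqslant 0$, restriction induces the zero map
\[
\redcohom^n(G,V)\to\redcohom^n(N,V).
\]
\end{thm}

For $k=0$, each of the two cases contains the theorem of \cite{brs}. The closest earlier extension is due to Rosendal \cite[Theorem 1.5]{rosendal}, who proved case (b) for $k=0$, discrete groups and separable reflexive spaces. For commuting subgroups, M.~Klisse \cite{klisse} extended the theorem to weakly uniquely stationary modules, and a variant for L-embedded spaces appears in \cite{bbbs}. The passage to $k>0$ rests on a chain homotopy which also gives the following statement about arbitrary bounded modules.

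\begin{thm}\label{thm: injective}
Let $G$ be a topological group and $V$ a continuous bounded Banach $G$-module. Then the map $\redcohom^n(G,V)\to\redcohom^n(G,V_{Z_k(G)})$ is injective for all $n,k\geqslant0$.
\end{thm}

The next corollary was obtained for nilpotent groups, wap modules and $n=1$ in \cite[Theorem 8]{brs}, where it is conjectured to hold in all degrees. See \cite{ct} and \cite[Theorem 4.10]{klisse} for further developments of that theorem. For unitary representations of locally compact nilpotent groups, results in higher degrees are due to P.~Blanc \cite{blanc} and to D.~Kyed and H.~D.~Petersen \cite{kp}.

\begin{cor}\label{cor: nilpotent}
Let $G$ be a nilpotent topological group or, more generally, one in which every compact set lies in an open nilpotent subgroup. If $V$ is a continuous bounded Banach $G$-module with $V_G=\{0\}$, then $\redcohom^n(G,V)=0$ for all $n\geqslant0$. This applies in particular if $V$ is wap and $V^G=\{0\}$.
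\end{cor}

\begin{rem}
The condition on $V$ in Corollary~\ref{cor: nilpotent} cannot be weakened, since $\bar H^1(\Z,V)\cong V_\Z$. In Theorem~\ref{thm: main}, one cannot replace $Z_k(G)$ by an abelian normal subgroup or by the FC-center. Indeed, let $G=C$ be the infinite dihedral group, acting affinely on $V=\R$, and $N$ its subgroup of translations. Then $N$ is abelian, is the FC-center and contains $[C,N]$, and $V^C=\{0\}$. But $N$ does not almost fix a point.
\end{rem}

Suppose now that $G=N\times C$ and that neither factor fixes a non-zero vector of the wap module $V$. Every reduced class then vanishes on both factors. In degree one and for unitary representations, Y.~Shalom's product formula \cite[Theorem 3.1]{shalom} says that the class itself vanishes. Whether the formula holds for wap, or at least for uniformly convex, coefficients is the other question left open in \cite{brs}. There are splitting theorems under spectral gap assumptions \cite{bfgm,klisse}, and the case of $\ell^p(G)$ for finitely generated $G$ is known (see \cite[Remark 5.2]{gournay}). We prove the formula, with no gap assumption, for two classes of modules.

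\begin{thm}\label{thm: product}
Let $G=G_1\times G_2$ be a product of topological groups and $V$ a continuous Banach $G$-module. Assume that $V$ is a Hilbert space with a bounded representation, or an $L^p$-space, $1<p<\infty$, with an isometric representation. Then
\[
\redcohom^1(G,V)\cong\redcohom^1(G_1,V^{G_2})\oplus\redcohom^1(G_2,V^{G_1}).
\]
\end{thm}

The general question, however, has a negative answer.

\begin{thm}\label{thm: counterexample}
Let $1<p<\infty$, $p\neq2$. The group $G=\F_2\times\F_2$ has an isometric representation on a closed subspace $V$ of an $L^p$-space such that all matrix coefficients vanish at infinity and $\bar H^1(G,V)\neq0$.
\end{thm}

Here $V$ is uniformly convex and no infinite subgroup of $G$ fixes a non-zero vector. So the product formula holds for all closed subspaces of $L^p$-spaces exactly when $p=2$.

Sections~\ref{sec: prelim} and~\ref{sec: homotopy} prepare the proofs of Theorems~\ref{thm: main} and~\ref{thm: injective} and Corollary~\ref{cor: nilpotent}, which are given in Section~\ref{sec: vanishing}. The last two sections deal with products.

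\section{Continuous cochains and convex averages}\label{sec: prelim}
Let $C^n(G,V)$ be the space of continuous equivariant maps $G^{n+1}\to V$, with the compact-open topology and the homogeneous differential $\partial$. Such a map $f$ is determined by $f(1,\cdot)$, which may be any continuous map $G^n\to V$. Writing $Z^n$ and $B^n$ for cocycles and coboundaries, we have $\redcohom^n=Z^n/\overline{B^n}$. For a compact set $Q\subseteq G^{n+1}$, put
\[
|f|_Q=\inf_{b\in B^n(G,V)}\ \sup_{Q}\norm{f-b}.
\]
Then $f\in\overline{B^n(G,V)}$ if and only if all these seminorms vanish at $f$.

Let $I_G$ be the augmentation ideal of $\R G$ and $\Delta_G\subseteq\R G$ the convex hull of $G$. If $a\in\R G$ and $f$ is a $V$-valued function, then $af$ means $\rho(a)\circ f$. We use three standard facts.
\begin{enumerate}
\item[(i)] If $f\in Z^n(G,V)$ and $c\in G$, then $(g_0,\ldots,g_n)\mapsto f(g_0c,\ldots,g_nc)$ differs from $f$ by a coboundary \cite[Section 4]{brs}.
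\item[(ii)] A cocycle whose restriction to an open subgroup $G_0$ of finite index is a coboundary is itself a coboundary. Indeed, a continuous $G_0$-equivariant retraction $G\to G_0$ and the prism homotopy give a $G_0$-equivariant primitive on $G$, which we average over $G/G_0$.
\item[(iii)] If $V$ is a wap $G$-module, then $\{v\mid 0\in\cconv(Gv)\}$ is a closed invariant subspace complementary to $V^G$. This is the Alaoglu--Birkhoff decomposition \cite[Section 2]{brs}.
\end{enumerate}

The following is a variant of the averaging lemma in \cite[Section 3]{brs}.

\begin{lem}\label{lem: average}
Let $\Delta$ be a semigroup of linear contractions of $V$, and $W$ an invariant subspace with $0\in\overline{\Delta w}$ for all $w\in W$. If $D\subseteq V$ is compact and $\dist(v,W)<r$ for all $v\in D$, then some $\delta\in\Delta$ satisfies $\norm{\delta v}<r$ for all $v\in D$.
\end{lem}

\begin{proof}
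Cover $D$ by balls of a radius $r'<r$ with centers $w_1,\ldots,w_l\in W$. Choose $\delta_1,\ldots,\delta_l$ successively so that $\norm{\delta_i\cdots\delta_1w_i}<r-r'$, and let $\delta=\delta_l\cdots\delta_1$.
\end{proof}

\section{A lemma about chain homotopies}\label{sec: homotopy}
The Hochschild--Serre spectral sequence is not available for general topological groups. We apply it instead to abstract groups of continuous maps, and return to continuous cochains by the method of acyclic models. The first step is classical; compare \cite{hmr}.

\begin{lem}\label{lem: homology}
Let $\{1\}=L_0\leqslant\cdots\leqslant L_k=L$ be a central series of an abstract group. Suppose a group $C$ acts on $L$ by automorphisms, preserving the series and acting trivially on each $L_i/L_{i-1}$. Then $I_C^{(n+1)^k}$ annihilates $H_q(L,\R)$ for $q\leqslant n$.
\end{lem}

\begin{proof}
This is clear for $k=0$. For $k>0$, the spectral sequence of the central extension $L_1\to L\to L/L_1$ is $C$-equivariant and has
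\[
E^2_{ij}=H_i(L/L_1,\R)\otimes H_j(L_1,\R).
\]
By induction, $I_C^{(n+1)^{k-1}}$ annihilates these terms for $i\leqslant n$. The space $H_q(L,\R)$ has a filtration of length at most $n+1$ whose factors are subquotients of them.
\end{proof}

The next proof uses a natural version of G.~M.~Kelly's observation \cite{kelly} on composites of chain maps that vanish in homology.

\begin{lem}\label{lem: unipotent}
Let $V$ be a continuous Banach $G$-module on which $K=Z_k(G)$ acts trivially. Let $N,C\leqslant G$ satisfy $[C,N]\leqslant K\leqslant N$, and put $m=(n+1)^{k+1}$. Then $af|_N\in B^n(N,V)$ for all $a\in I_C^m$ and $f\in Z^n(G,V)$.
\end{lem}

\begin{proof}
The group $C$ normalizes $N$, and $\rho(C)$ commutes with $\rho(N)$. For a topological space $X$, let $N_X$ and $K_X$ be the abstract groups of continuous maps from $X$ to $N$ and to $K$. Let $S_q(X)$ be the real vector space with basis the orbit set $K_X\backslash N_X^{q+1}$. With the usual boundary $\partial$, this is a complex of $N_X$-modules depending contravariantly on $X$. It consists of the coinvariants of a free resolution of $\R$ over $\R K_X$, so its homology is $H_*(K_X,\R)$.

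By a \emph{natural operator} $T\colon S_q\to S_r$ we mean a family of $N_X$-equivariant linear maps $S_q(X)\to S_r(X)$ commuting with pullbacks. Let $x_1,\ldots,x_q$ be the coordinate maps of $N^q$ and $\iota_q=[1,x_1,\ldots,x_q]\in S_q(N^q)$. For each $t\in S_r(N^q)$ there is exactly one natural operator with $T\iota_q=t$, namely
\begin{equation}\label{eq: model}
T[g_0,\ldots,g_q]=g_0\cdot(g_0^{-1}g_1,\ldots,g_0^{-1}g_q)^*t.
\end{equation}
A cochain $u\in C^r(N,V)$ defines a linear map $S_r({\rm pt})\to V$, because $K$ acts trivially. By \eqref{eq: model}, $u\circ T$ is a finite linear combination of composites of $u$ with continuous maps $N^{q+1}\to N^{r+1}$. Hence $u\circ T\in C^q(N,V)$.

For $c\in C$, the conjugation $g\mapsto cgc^{-1}$ defines a chain map $\kappa_c$ of $S_*$. It is a natural operator, since $cgc^{-1}g^{-1}\in K_X$ for $g\in N_X$. Extend $\kappa$ to an algebra homomorphism on $\R C$, and let $a_0,\ldots,a_n\in I_C^{(n+1)^k}$. Lemma~\ref{lem: homology}, applied to the series $C(X,Z_i(G))$ of $K_X$, shows that $\kappa_{a_q}$ is zero on $H_q(S_*(X))$ for all $X$.

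Put $\phi_q=\kappa_{a_q\cdots a_0}$, and let $\phi_{-1}$ be the identity. We claim that for $q\leqslant n$ there are natural operators $h_j\colon S_j\to S_{j+1}$, $0\leqslant j\leqslant q$, such that
\[
\phi_q=\partial h_j+h_{j-1}\partial\quad\text{on }S_j\text{ for all }j\leqslant q,
\]
where $h_{-1}=0$. Given such operators for $q-1$, the chain $z=(\phi_{q-1}-h_{q-1}\partial)\iota_q$ is a cycle. So $\kappa_{a_q}z=\partial t$ for some $t\in S_{q+1}(N^q)$. Replace $h_j$ by $\kappa_{a_q}h_j$ for $j<q$, and define $h_q$ by $h_q\iota_q=t$. The identity in degree $q$ holds at $\iota_q$, hence everywhere, and the claim follows.

The products $a_n\cdots a_0$ span $I_C^m$. Thus $f|_N\circ\kappa_a\in B^n(N,V)$ for all $a\in I_C^m$. Finally,
\[
(f|_N\circ\kappa_c)(g_0,\ldots,g_n)=c\,f(g_0c^{-1},\ldots,g_nc^{-1}),
\]
which by (i) is congruent to $cf|_N$ modulo $B^n(N,V)$. By linearity, $f|_N\circ\kappa_a$ is congruent to $af|_N$.
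\end{proof}

\section{Proofs of the vanishing statements}\label{sec: vanishing}
Lemma~\ref{lem: unipotent} says that $C$ acts unipotently on restricted classes. If the module is bounded, it follows that these classes are fixed in reduced cohomology.

\begin{lem}\label{lem: fixed}
Let $V$ be a continuous bounded Banach $G$-module on which $K=Z_k(G)$ acts trivially, and let $K\leqslant N\leqslant G$. Suppose that the image of $\delta\in\Delta_G$ in $\R[G/K]$ commutes with $N/K$. Then $\delta f|_N-f|_N\in\overline{B^n(N,V)}$ for all $f\in Z^n(G,V)$.
\end{lem}

\begin{proof}
By conjugation, $N$ permutes the finite image of $\supp\delta$ in $G/K$. The kernel $N_0$ of this action contains $K$ and has finite index. It is closed because $K$ is closed, and so it is open in $N$. Apply Lemma~\ref{lem: unipotent} to $N_0$ and the group generated by $\supp\delta$. The cocycle $(1-\delta)^mf|_N\in Z^n(N,V)$ is then a coboundary on $N_0$, and by (ii) also on $N$.

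Let $\ell$ be a continuous functional on $C^n(N,V)$ vanishing on $B^n(N,V)$. Since $\delta$ preserves $B^n(N,V)$, the $m$-th differences of the sequence $j\mapsto\ell(\delta^jf|_N)$ vanish. This sequence is therefore a polynomial. It is also bounded, hence constant. The Hahn--Banach Theorem now gives the result.
\end{proof}

In the following three proofs we renorm $V$ so that $G$ acts by isometries.

\begin{proof}[Proof of Theorem~\ref{thm: injective}]
Let $\bar f$ be the image of $f\in Z^n(G,V)$ in $Z^n(G,V_{Z_k(G)})$. We show that
\begin{equation}\label{eq: isometric}
|f|_Q=|\bar f|_Q\quad\text{for all compact }Q\subseteq G^{n+1}.
\end{equation}
This is trivial for $k=0$. By induction we may assume that $Z_{k-1}(G)$ acts trivially on $V$. Put $Z=Z_k(G)$ and write $V_Z=V/W$. As $Z$ is nilpotent, averaging over its F\o lner sets shows that $0\in\overline{\Delta_Zw}$ for all $w\in W$.

Clearly $|\bar f|_Q\leqslant|f|_Q$. Suppose that $|\bar f|_Q<r$. Cochains lift from $V/W$ to $V$, because the quotient map has a continuous section by the Bartle--Graves Theorem. So $f$ is cohomologous to a cocycle $f'$ with $\dist(f'(x),W)<r$ for all $x\in Q$. Lemma~\ref{lem: average} gives $\delta\in\Delta_Z$ with $\sup_Q\norm{\delta f'}<r$. By Lemma~\ref{lem: fixed} with $N=G$ and $K=Z_{k-1}(G)$, we get $|f|_Q=|\delta f'|_Q<r$.
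\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: nilpotent}]
Let $f\in Z^n(G,V)$, a compact set $Q$ and $\eps>0$ be given. Since $V_G=\{0\}$ and $f(Q)$ is compact, there is an open nilpotent subgroup $H$ such that $Q\subseteq H^{n+1}$ and all vectors of $f(Q)$ have norm less than $\eps$ in $V_H$. By \eqref{eq: isometric} for $H$, some coboundary of $H$ is within $\eps$ of $f$ on $Q$. As $H$ is open and closed, its cochains, and hence its coboundaries, extend to $G$. Thus $|f|_Q\leqslant\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put $K=Z_k(G)$. Replacing $N$ by $NK$, we may assume $K\leqslant N$. Then $K\leqslant Z_k(N)$, so Theorem~\ref{thm: injective} for the group $N$ shows that $\redcohom^n(N,V)\to\redcohom^n(N,V_K)$ is injective. By (iii), we have $0\in\cconv(Cv)$ for all $v$ in case (b) as well. This property and weak almost periodicity pass to quotients. We may therefore replace $V$ by $V_K$ and assume that $K$ acts trivially.

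Let $\Delta$ be the semigroup of those $\delta\in\Delta_G$ whose image in $\R[G/K]$ commutes with $N/K$. We claim that $0\in\overline{\Delta v}$ for all $v\in V$. In case (a), this holds because $\Delta_C\subseteq\Delta$.

In case (b), let $\eps>0$ and pick $\delta_0\in\Delta_C$ with $\norm{\delta_0v}<\eps$. Let $H$ be generated by the $N$-conjugates of $\supp\delta_0$. Then $N$ normalizes $H$, and a subgroup $N_0$ of finite index in $N$ centralizes $H$ modulo $K$. Let $t_1,\ldots,t_l$ represent $N/N_0$, and let $W$ be the complement of $V^H$ given by (iii). It is $N$-invariant and contains $v-\delta_0v$, so $\dist(t_j^{-1}v,W)<\eps$ for all $j$. By Lemma~\ref{lem: average}, some $\delta_1\in\Delta_H$ satisfies $\norm{\delta_1t_j^{-1}v}<\eps$ for all $j$. Then $\delta=\frac1l\sum_jt_j\delta_1t_j^{-1}$ lies in $\Delta$ and $\norm{\delta v}<\eps$. This proves the claim.

Now let $f\in Z^n(G,V)$ and let $Q\subseteq N^{n+1}$ be compact. By Lemma~\ref{lem: fixed}, we have $\bigl|f|_N\bigr|_Q\leqslant\sup_Q\norm{\delta f}$ for every $\delta\in\Delta$. By Lemma~\ref{lem: average} with $W=V$, the right side can be made arbitrarily small.
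\end{proof}

\section{Proof of the product formula}\label{sec: product}
From now on, $1$-cocycles are written inhomogeneously, so that $b(gh)=b(g)+gb(h)$. We put
\[
\alpha(g)x=gx+b(g),\qquad d_gx=gx-x,\qquad b_x(g)=b(g)+d_gx=\alpha(g)x-x.
\]
For a measure $\mu$ on $G$ and a map $c\colon G\to V$, let $\norm c_\mu=\int\norm{c(s)}\,d\mu(s)$.

\begin{lem}\label{lem: two measures}
Let $G$ and $V$ be as in Theorem~\ref{thm: product}, let $b\in Z^1(G,V)$, and let $\mu_i$ be a compactly supported Radon probability measure on $G_i$. If $\inf_x\sup_{s\in\supp\mu_i}\norm{b_x(s)}=0$ for $i=1,2$, then $\inf_x\bigl(\norm{b_x}_{\mu_1}+\norm{b_x}_{\mu_2}\bigr)=0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm: product}]
Suppose that $b\notin\overline{B^1(G,V)}$. By the cocycle identity, there are a compact set $Q\subseteq G_1\cup G_2$ and $\eta>0$ with $\max_Q\norm{b_x}\geqslant\eta$ for all $x$. The functions in $C(Q,\R)$ that dominate some $\norm{b_x(\cdot)}$ form a convex set disjoint from the open convex set $\{\varphi\mid\max\varphi<\eta\}$. Separating these sets gives a Radon probability measure $\mu$ on $Q$ with $\norm{b_x}_\mu\geqslant\eta$ for all $x$. By Lemma~\ref{lem: two measures}, the restriction of $b$ to one of the factors has non-zero reduced class. Hence
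\[
\redcohom^1(G,V)\to\redcohom^1(G_1,V)\oplus\redcohom^1(G_2,V)
\]
is injective.

The complements of $V^{G_2}$ and $V^{G_1}$ given by (iii) are $G$-invariant. Applying Theorem~\ref{thm: main} to them shows that the image lies in the direct summand $\redcohom^1(G_1,V^{G_2})\oplus\redcohom^1(G_2,V^{G_1})$. The image is all of this summand, since a pair of cocycles $(b_1,b_2)$ comes from the cocycle $g_1g_2\mapsto b_1(g_1)+b_2(g_2)$.
\end{proof}

For Hilbert spaces we use the forward and backward martingale decomposition, as applied to cocycles by A.~Naor and Y.~Peres \cite{np}.

\begin{proof}[Proof of Lemma~\ref{lem: two measures} for Hilbert spaces]
We work with the Hilbert norm and put $M=\sup_g\norm{\rho(g)}$. We may assume that $\mu_2$ is symmetric and has an atom at $1$. Let $s_1,s_2,\ldots$ be independent with law $\mu_2$, and let $w_n=s_1\cdots s_n$. For a cocycle $c$ with mean $\bar c=\int c\,d\mu_2$, we have
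\[
2c(w_n)=\sum_{i=1}^nw_{i-1}\bigl(c(s_i)-\bar c\bigr)-w_n\sum_{i=1}^nw_n^{-1}w_i\bigl(c(s_i^{-1})-\bar c\bigr)+\bar c-w_n\bar c.
\]
The terms of each sum are orthogonal random vectors. Therefore
\[
\E\norm{c(w_n)}^2\leqslant4M^4n\int\norm c^2\,d\mu_2.
\]
Apply this to $c=b_y$, where $y$ makes the integral as small as we wish. Since $b_x-b_y$ is bounded, we get $\E\norm{b_x(w_n)}^2=o(n)$ for every $x$.

Fix $x$ and put $x_j=\E\,\alpha(w_j)x$. The sequence $\alpha(w_i)x_{n-i}$, $0\leqslant i\leqslant n$, is a martingale with increments $w_i\bigl(\alpha(s_{i+1})x_{n-i-1}-x_{n-i}\bigr)$. By orthogonality,
\[
\sum_{j<n}\int\norm{\alpha(s)x_j-x_{j+1}}^2\,d\mu_2(s)\leqslant M^2\,\E\norm{b_x(w_n)}^2=o(n).
\]
So the summands tend to zero along a subsequence. Because of the atom at $1$, so does $\norm{x_j-x_{j+1}}$, and hence $\inf_j\norm{b_{x_j}}_{\mu_2}=0$. For $g\in G_1$ we have $b_{x_j}(g)=\E\,w_jb_x(g)$. Thus $\norm{b_{x_j}}_{\mu_1}\leqslant M\norm{b_x}_{\mu_1}$ for all $j$, and this is small for a suitable $x$.
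\end{proof}

For $L^p$-spaces, we replace the random walk by a nonlinear resolvent, which has the contraction property studied by Ph.~B\'enilan and M.~Crandall \cite{bc}. This requires an invariant measure, so we pass to the Maharam extension, whose use for actions on $L^p$ we take from A.~Marrakchi and M.~de la Salle \cite{ms}. Most of the work lies in returning from it. We write $p'=p/(p-1)$, and $\lesssim$ denotes inequality up to a factor depending only on $p$.

\begin{proof}[Proof of Lemma~\ref{lem: two measures} for $L^p$-spaces, $p\neq2$]
\emph{Step 1: reductions.} Replace $G_i$ by the $\sigma$-compact group generated by $\supp\mu_i$. Replace $V$ by a separable closed invariant sublattice containing $b(G)$ and countably many vectors witnessing the hypothesis. Then $V=L^p(\Omega,\nu)$ for a standard finite measure space. By the Banach--Lamperti Theorem \cite{lamperti},
\[
gf=\gamma_gD_g^{1/p}\,f\circ g^{-1},
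\]
where $G$ acts by non-singular transformations modulo null sets, $D_g=dg_*\nu/d\nu$, and $\gamma_g$ takes values in the group $\mathbb T$ of scalars of modulus one.

The formula $(gF)(\omega,\zeta)=D_g(\omega)^{1/p}F(g^{-1}\omega,\gamma_g(\omega)\zeta)$ defines a representation on the real space $L^p(\Omega\times\mathbb T)$. The map $f\mapsto{\rm Re}(\zeta f)$ embeds $V$ equivariantly in this space, and a multiple of $F\mapsto\int\bar\zeta F\,d\zeta$ is an equivariant left inverse. The new representation is continuous, because the image of $V$ generates a dense sublattice. So we may assume that the scalars are real and $\gamma_g=1$.

Fix $0<\eps<1$. Changing the origin, we arrange that $\norm{b}<\eps$ on $\supp\mu_1$. Choose $u$ with $\norm{b_u}<\eps$ on $\supp\mu_2$. After a small perturbation, $u\neq0$ almost everywhere, and after a change of density, $|u|=1$. It suffices to find $x$ with $\norm{b_x}_{\mu_i}\lesssim\eps$ for $i=1,2$.

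The Maharam extension is $\Omega\times(0,\infty)$, with the action $g^{-1}(\omega,t)=(g^{-1}\omega,t/D_g(\omega))$ and the invariant measure $m=\nu\otimes dt$. For functions on it, write $gF=F\circ g^{-1}$ and $d_gF=gF-F$. The maps
\[
f\mapsto\tilde f=f(\omega)t^{-1/p},\qquad F\mapsto PF=\int_0^\infty F(\cdot,t)\,t^{-1/p'}dt
\]
are equivariant and satisfy
\begin{equation}\label{eq: lorentz}
m(|\tilde f|>\lambda)=\norm f^p\lambda^{-p},\qquad\norm{PF}\leqslant p\int_0^\infty m(|F|>\lambda)^{1/p}\,d\lambda.
\end{equation}
For an indicator function the inequality follows by rearranging each fiber, and in general by integrating over level sets. The indicators of the sets $\{\tilde f>1\}$ span a dense subspace of $L^2(m)$, so $G$ acts continuously on $L^2(m)$.

\emph{Step 2: the resolvent.} Let $L$ be large. The symbols $O$ and $o$ refer to $L\to\infty$ with all other data fixed. Put $(a,A)=(1,e^L)$ if $p>2$, and $(a,A)=(e^{-L},1)$ if $p<2$. Define
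\[
\psi(x)=\int_a^A(|x|-\lambda)_+\lambda^{p-2}\,d\lambda,\qquad\Psi(F)=\int\psi(F)\,dm,
\]
and $\mathcal E(F)=\int\Psi\bigl(\tilde b(s)+d_sF\bigr)\,d\mu_2(s)$. The function $\psi$ is even and convex, vanishes on $[-a,a]$ and has a bounded Lipschitz derivative. By \eqref{eq: lorentz}, $\Psi(\tilde f)=L\norm f^p/(p-1)$. By Fatou's Lemma, $\Psi$ is lower semicontinuous for convergence in measure. So $\mathcal E$ is well defined, convex and lower semicontinuous on $L^2(m)$. Let $U\in L^2(m)$ minimize $\mathcal E(U)+\norm U_2^2$.

Let $r$ be the truncation of $\tilde u$ to $[-\frac14,\frac14]$. If $p>2$, compare $U$ with $\tilde u-r\in L^2(m)$, using convexity and $\psi(2d_sr)=0$. If $p<2$, compare $U$ with $r\in L^2(m)$, using that $\tilde u-r\in L^1(m)$ and $|\psi'|\leqslant1/(p-1)$. In both cases, for large $L$,
\begin{equation}\label{eq: energy}
\mathcal E(U)+\norm U_2^2\lesssim\eps^pL.
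\end{equation}

Let $g\in G_1$ and $w=\tilde b(g)+d_gU$. As $g$ commutes with $G_2$, we have $\mathcal E(U+w+gF)=\mathcal E(U+F)$ for all $F\in L^2(m)$. Take $F=\tau\psi'(w)$, where $\tau>0$ is so small that $\tau\psi'$ is $1$-Lipschitz. This function is bounded and has support of finite measure. Pointwise, $d_sF$ lies between $0$ and $d_sw$. Convexity of $\psi$ therefore gives
\[
\mathcal E(U+F)+\mathcal E(U-g^{-1}F)=\mathcal E(U+F)+\mathcal E(U+w-F)\leqslant\mathcal E(U)+\mathcal E(U+w)=2\mathcal E(U).
\]
By minimality, $\norm{U+F}_2^2+\norm{gU-F}_2^2\geqslant2\norm U_2^2$. Letting $\tau\to0$, we find $\int(\tilde b(g)-w)\psi'(w)\,dm\geqslant0$, and so $\Psi(w)\leqslant\Psi(\tilde b(g))$.

Set $U_1=U$ and $U_2=U-\tilde u$. Then $d_gU_1=w-\tilde b(g)$ and $d_sU_2=(\tilde b(s)+d_sU)-\tilde b_u(s)$. The last inequality and \eqref{eq: energy} yield
\begin{equation}\label{eq: gradients}
\int\Psi\bigl(\tfrac12d_sU_i\bigr)\,d\mu_i(s)\lesssim\eps^pL,\qquad i=1,2.
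\end{equation}

\emph{Step 3: returning to $\Omega$.} Let $I=(0,1)$ if $p>2$, and $I=(-\frac12,0)$ if $p<2$. Fix a compact interval $J\subseteq I$ of length $|J|>0$, depending only on $p$, with $\frac p2J\subseteq I$. Fix a Lipschitz function $\chi\colon\R\to[0,1]$, supported in some $[\sigma_0,\sigma_1]\subseteq I$ and equal to $1$ near the convex hull of $J\cup\frac p2J$. Put
\[
h(x)=\int_0^x\chi\bigl(L^{-1}\log|y|\bigr)\,dy,\qquad v_i=L^{-1}P\bigl(h(U_i)\bigr).
\]
Let $S$ be the set where $h(U_1)$ or $h(U_2)$ is non-zero. By \eqref{eq: lorentz} and \eqref{eq: energy},
\begin{equation}\label{eq: support}
\sup|h|\leqslant e^{\sigma_1L}=o(A),\qquad m(S)=O\bigl(Le^{-2\sigma_0L}+e^{-p\sigma_0L}\bigr)=o(a^{-p}).
\end{equation}
In particular, $v_i\in V$. Apply \eqref{eq: lorentz} to $F=d_s(h(U_i))$, which satisfies $|F|\leqslant|d_sU_i|$. By \eqref{eq: support}, the levels outside $[4a,4A]$ contribute $o(1)$, uniformly in $s$. By H\"older's inequality,
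\[
\int_a^Am(|F|>4\lambda)^{1/p}d\lambda\leqslant L^{1/p'}\Bigl(\int_a^A\lambda^{p-1}m(|F|>4\lambda)\,d\lambda\Bigr)^{1/p}\leqslant L^{1/p'}\Psi\bigl(\tfrac12d_sU_i\bigr)^{1/p}.
\]
So \eqref{eq: gradients} gives, for large $L$,
\begin{equation}\label{eq: small}
\norm{dv_i}_{\mu_i}\lesssim\eps,\qquad i=1,2.
\end{equation}

Next, $h(U_1)-h(U_2)=\theta\tilde u$, where $\theta=\int_0^1\chi(L^{-1}\log|U-\lambda\tilde u|)\,d\lambda$. Let
\[
\mathcal W=[A^{-p},(2a)^{-p}],\qquad\Theta_L=\frac1L\int_{\mathcal W}\theta(\cdot,t)\frac{dt}t,
\]
so that $0\leqslant\Theta_L\leqslant p$. We have $|\theta\tilde u|=o(A)$ for $t<A^{-p}$, and $|\theta\tilde u|\leqslant2a1_S$ for $t>(2a)^{-p}$. By \eqref{eq: lorentz} and \eqref{eq: support}, it follows that $\norm{v_1-v_2-\Theta_Lu}\to0$. We now let $L$ run through a sequence along which $\Theta_L$ has a weak$^*$ limit $\Theta\in L^\infty(\nu)$. Then $v_1-v_2\to\Theta u$ weakly.

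\emph{Step 4: $\Theta$ is bounded below and invariant.} Put $R=|U|+t^{-1/p}$. The integrals $\int_0^1\bigl|\log|x-\lambda y|\bigr|\,d\lambda$ are uniformly bounded for $|x|+|y|=1$. Hence, uniformly,
\begin{equation}\label{eq: theta}
\theta=\chi(L^{-1}\log R)+O(1/L).
\end{equation}
Let $m_L$ be the measure $\nu\otimes\frac{dt}{Lt}$ on $\Omega\times\mathcal W$; its total mass is $O(1)$. We say that a statement holds \emph{mostly} if it fails on a set of $m_L$-measure $o(1)$.

By \eqref{eq: energy}, $\int tU^2\,dm_L=O(1)$, so mostly $|U|\leqslant Lt^{-1/2}$. Write $t=e^{-p\sigma L}$, which turns $\frac{dt}{Lt}$ into $p\,d\sigma$. For $\sigma\in J$ we have $t\in\mathcal W$ and $\sigma<p\sigma/2$. Thus, on this range, mostly
\[
\sigma\leqslant L^{-1}\log R\leqslant p\sigma/2+o(1).
\]
By \eqref{eq: theta} and the choice of $\chi$, we conclude that $\Theta\geqslant p|J|$.

By \eqref{eq: gradients} and Fatou's Lemma, for $\mu_i$-almost every $s$ there is a subsequence along which $\Psi(\frac12d_sU_i)=O(L)$. Fix such an $s$ and such a subsequence. If $t\in\mathcal W$ and $|x|\geqslant Lt^{-1/p}$, then $\psi(x/2)\gtrsim L/t$, as one sees by integrating over $\frac12t^{-1/p}\leqslant\lambda\leqslant t^{-1/p}$. So mostly $|d_sU_i|\leqslant Lt^{-1/p}$. Also, mostly $L^{-1}\leqslant D_s^{1/p}\leqslant L$. Where both hold, $|d_sU|\leqslant3Lt^{-1/p}$, and $sR=|sU|+D_s^{1/p}t^{-1/p}$ is within a factor $4L^2$ of $R$. Now \eqref{eq: theta} gives $\int|s\theta-\theta|\,dm_L\to0$. Moreover,
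\[
\Bigl|\Theta_L\circ s^{-1}-\frac1L\int_{\mathcal W}(s\theta)(\cdot,t)\frac{dt}t\Bigr|\leqslant\min\Bigl(p,\frac{2|\log D_s|}L\Bigr).
\]
Therefore $\Theta_L\circ s^{-1}-\Theta_L\to0$ in $L^1(\nu)$ along the subsequence, and $\Theta\circ s^{-1}=\Theta$.

\emph{Step 5: conclusion.} By Step 4, the vectors $v_i/\Theta$ also satisfy \eqref{eq: small}, and their difference tends weakly to $u$. By Mazur's Theorem, suitable convex combinations $x_1,x_2$ satisfy $\norm{dx_i}_{\mu_i}\lesssim\eps$ and $\norm{x_1-x_2-u}\leqslant\eps$. Since
\[
b_{x_1}=b+dx_1=b_u+dx_2+d(x_1-x_2-u),
\]
we obtain $\norm{b_{x_1}}_{\mu_i}\lesssim\eps$ for $i=1,2$.
\end{proof}

\section{A counterexample on a product of trees}\label{sec: counterexample}
Fix $1<p<\infty$ with $p\neq2$, and put $\beta=\max(\frac12,\frac1p)$ and $\beta'=\max(\frac12,\frac1{p'})$. The assumption $p\neq2$ enters through
\[
\beta+\beta'-1=\bigl|\tfrac12-\tfrac1p\bigr|>0.
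\]

Let $T$ be the $4$-regular Cayley tree of $\F_2$. The following notions apply both to $\F_2\curvearrowright T$ and to $\F_2\times\F_2\curvearrowright T\times T$. Oriented edges are written $e=(e^-,e^+)$. A \emph{flow} is an invariant real kernel $F(e,y)$, defined on oriented edges $e$ and vertices $y$, which changes sign when $e$ is reversed. Its divergence is
\[
\dv F(x,y)=\sum_{e^+=x}F(e,y).
\]
A \emph{field} is an equivariant map $x\mapsto X_x$ from the vertices to the real $L^\infty$-space of a probability measure preserving action, such that $\E X_xX_y\to0$ as $\dist(x,y)\to\infty$. Then $X_y\to0$ weakly in $L^2$ as $y\to\infty$ and, by uniform boundedness, also weakly in $L^p$. We write $dX_e=X_{e^+}-X_{e^-}$.

For $0<r\leqslant1$, consider on $T$ the kernels
\[
A_r(x,y)=r^{\dist(x,y)},\qquad B_r(e,y)=\pm r^{\dist(\{e^-,e^+\},y)},
\]
where the sign is positive if and only if $e$ points towards $y$. Let $A_0$ be the identity kernel. Direct computation gives
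\begin{gather}
A_r(e^+,y)-A_r(e^-,y)=(1-r)B_r(e,y),\label{eq: dA}\\
\dv B_r=(3-\tfrac1r)A_r+(1+\tfrac1r)A_0.\notag
\end{gather}
Hence, for $r>\frac13$, the flow
\begin{equation}\label{eq: F}
F_r=\frac r{3r-1}B_r-\frac{r+1}{4(3r-1)}B_{1/3}
\end{equation}
has divergence $A_r$.

\begin{lem}\label{lem: fields}
There are fields on $T$, all bounded by $3$, as follows.
\begin{enumerate}
\item For $0<\eps<1$, a field $Z$ with $\E Z_xZ_y=A_{1-\eps}(x,y)$ and $\norm{dZ_e}_p\lesssim\eps^\beta$. By \eqref{eq: dA}, it satisfies $\E[dZ_eZ_y]=\eps B_{1-\eps}(e,y)$.
\item For $0<\eps<\frac16$, fields $X$ and $Y$ on a common space with $\norm{dX_e}_p\lesssim\eps^\beta$, $\norm{dY_e}_{p'}\lesssim\eps^{\beta'}$ and
\[
\E[dY_eX_y]=\tfrac65\eps\,(B_{1-\eps}-B_{1-6\eps})(e,y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
A reversible Markov operator $\Pi$ on a standard probability space defines a stationary Markov chain $(\xi_x)$ indexed by the vertices of $T$. Its law is invariant under $\F_2$, and $\E\varphi(\xi_x)\varphi'(\xi_y)=\langle\Pi^{\dist(x,y)}\varphi,\varphi'\rangle$.

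(1) If $p<2$, let $Z$ be the chain on $\{\pm1\}$ that changes sign with probability $\eps/2$. If $p>2$, take the symmetric walk on $\R/2\pi\Z$ with steps $\pm\vartheta$, where $\vartheta=\arccos(1-\eps)$, and let $Z_x=\sqrt2\cos\xi_x$.

(2) Consider the following chain on $(\R/2\pi\Z)^2$, which is reversible for Haar measure. With probability $2\eps$, exchange the two coordinates. Otherwise, add $\pm\vartheta$ to the first coordinate, with a fair sign, where $\vartheta=\arccos\frac{1-5\eps}{1-2\eps}\lesssim\eps^{1/2}$. The functions $\varphi_i(\xi)=\sqrt2\cos\xi_i$, $i=1,2$, are orthonormal, and on their span
\[
1-\Pi=\eps\begin{pmatrix}5&-2\\-2&2\end{pmatrix}.
\]
The eigenvectors $(1,2)$ and $(2,-1)$ have eigenvalues $\eps$ and $6\eps$, so
\[
\langle\Pi^n(\varphi_1+\varphi_2),\varphi_2\rangle=\tfrac65(1-\eps)^n-\tfrac15(1-6\eps)^n.
\]
The function $\varphi_1+\varphi_2$ is unchanged by an exchange, so the increments of its field are pointwise $\lesssim\eps^{1/2}$. The function $\varphi_2$ changes only at an exchange, so the increments of its field have $L^q$-norm $\lesssim\eps^{1/q}$ for all $q\geqslant1$. Call these two fields $X,Y$ if $p>2$, and $Y,X$ if $p<2$. The required identity follows from \eqref{eq: dA}.
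\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: counterexample}]
Let $r_k=1-6^{-k}$. On $T\times T$, define the flow
\begin{equation}\label{eq: flow}
\mathcal F=F_{r_1}\otimes A_{r_1}+\sum_{k\geqslant1}\Bigl((F_{r_{k+1}}-F_{r_k})\otimes A_{r_k}+A_{r_{k+1}}\otimes(F_{r_{k+1}}-F_{r_k})\Bigr).
\end{equation}
Here a kernel $F\otimes A$ is supported on the edges in the first direction, and $A\otimes F$ on those in the second. The series converges absolutely at each point. Its divergence telescopes, so
\begin{equation}\label{eq: div}
\dv\mathcal F=\lim_kA_{r_k}\otimes A_{r_k}=1.
\end{equation}

Say that a flow has \emph{cost at most $c$} if it equals $\E[\eta_eX_y]$, where $X$ is a field, $e\mapsto\eta_e\in L^{p'}$ is equivariant and changes sign under reversal, and $\sup_e\norm{\eta_e}_{p'}\cdot\sup_e\norm{dX_e}_p\leqslant c$. We claim that $\mathcal F$ is a sum of flows with summable costs.

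Fix $k$ and put $\eps=6^{-k-1}$, so that $r_{k+1}=1-\eps$ and $r_k=1-6\eps$. By \eqref{eq: F},
\[
F_{r_{k+1}}-F_{r_k}=c_1(B_{1-\eps}-B_{1-6\eps})+c_2\eps B_{1-6\eps}+c_3\eps B_{1/3},
\]
with coefficients $c_i$ bounded independently of $k$. By Lemma~\ref{lem: fields}, each of the three terms has the form $\E[\eta_eX_y]$ with $|X|\leqslant3$. Up to constants, the pair $(\norm{\eta_e}_{p'},\norm{dX_e}_p)$ is bounded respectively by
\[
(\eps^{\beta'-1},\eps^\beta),\qquad(1,\eps^\beta),\qquad(\eps,1).
\]
To take the tensor product with $A_{r_k}$, let $Z$ be an independent field with this covariance, as in Lemma~\ref{lem: fields}(1). Use the field $X\otimes Z$, and replace $\eta$ by $\eta\otimes Z$ on edges in the first direction and by $0$ on the others. Since $|Z|\leqslant3$ and $\norm{dZ_e}_p\lesssim\eps^\beta$, the same bounds hold on $T\times T$. The product with $A_{r_{k+1}}$ is treated symmetrically. Thus the $k$-th term of \eqref{eq: flow} is a sum of six flows of total cost $\lesssim\eps^{\beta+\beta'-1}+\eps^\beta+\eps$. Likewise, the initial term is a sum of two flows of finite cost. The claim follows.

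So we may write $\mathcal F(e,y)=\sum_j\E[\eta^j_eX^j_y]$, with fields on probability spaces $\Omega_j$. Multiplying $\eta^j$ and $X^j$ by reciprocal constants, we arrange that $\sum_j\norm{\eta^j_e}_{p'}^{p'}$ and $\sum_j\norm{dX^j_e}_p^p$ are finite for all $e$. Let $\Omega$ be the disjoint union of the $\Omega_j$, and $o$ the identity vertex of $T\times T$. Define
\[
\eta_e=(\eta^j_e)_j\in L^{p'}(\Omega),\qquad b(g)=(X^j_{go}-X^j_o)_j\in L^p(\Omega).
\]
Then $b$ is a cocycle of $G$, and
\begin{equation}\label{eq: pairing}
\langle\eta_e,b(g)\rangle=\mathcal F(e,go)-\mathcal F(e,o).
\end{equation}
Let $V\subseteq L^p(\Omega)$ be the closed linear span of $b(G)$, over either scalar field. It is $G$-invariant. For fixed $h$, the vectors $gb(h)$ are bounded and each of their components tends weakly to $0$ as $g\to\infty$. Hence all matrix coefficients of $V$ vanish at infinity.

Let $\Sigma$ be the standard symmetric generating set of $G$, and define a continuous functional on $Z^1(G,V)$ by
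\[
\ell(c)=\sum_{s\in\Sigma}\langle\eta_{(o,so)},c(s)\rangle.
\]
By \eqref{eq: div} and \eqref{eq: pairing}, the function $\sum_{e^+=o}\eta_e$ annihilates every $b(g)$, and therefore all of $V$. Equivariance and antisymmetry now give, for $v\in V$,
\[
\ell(dv)=2\sum_{e^+=o}\langle\eta_e,v\rangle=0,\qquad\ell(b)=2\sum_{e^+=o}\mathcal F(e,o)=2.
\]
Thus $b\notin\overline{B^1(G,V)}$.
\end{proof}

\end{document}
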